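\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\de}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Absorption time and final state in opinion dynamics\\ with Lotka-Volterra type interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the voter-like model of Aleandri and Minelli, in which a conformist family interacts with a nonconformist one. They proved that in a population of size $N$, on the time scale $N$, the conserved quantity of the mean field equation converges to a diffusion, provided it is stopped at a fixed distance from the absorbing states. We follow the system all the way to absorption, for arbitrary strictly monotone interactions. The stopping can be removed, and the absorption time divided by $N$ converges, with all its moments, to the explosion time of the diffusion.

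We then find the probability of each of the four final states up to a factor $1+o(1)$. The ratio $\beta$ of two saddle eigenvalues decides between consensus and polarization. For $\beta\geq1$ the odds of consensus are an explicit constant times $N^{1-\beta}$, and the formula holds throughout the critical window. The limit law of the slow variable and of the absorption time is unchanged by conditioning on any final state, even a rare one.
\end{abstract}

\section{Introduction}
A finite population whose mean field equation has a family of neutral cycles does not oscillate forever. Random fluctuations move it from one cycle to another until some type disappears. The mean field equation says neither when this happens nor which type is lost.

Aleandri and Minelli \cite{AM} introduced an opinion model of this kind. Two families of individuals hold binary opinions, and each individual copies members of her own family. In the first family, an opinion is copied more readily when it is popular in the other family. In the second, it is copied less readily. The process ends in \emph{consensus}, where everybody agrees, or in \emph{polarization}, where the families are unanimous and opposed. The mean field equation has a conserved quantity $H$, which is infinite on the boundary of the phase space. Building on an averaging method of Dai Pra and Tovazzi \cite{DT}, the main theorem of \cite{AM} shows that $H$, observed on the time scale $N$ and stopped at a fixed finite level, converges to a stopped diffusion. Absorption takes place at levels of order $\log N$, which this theorem does not reach.

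Related work concerns mostly the rock-paper-scissors model. Dobrinevski and Frey \cite{DF} computed extinction times by formal stochastic averaging. Barr\'e, Fernandez and Panel \cite{BFP} proved convergence of the slow variable, without stopping, for a model with three symmetric species. They mention the identity of the survivor under asymmetric rates as a further question. On that question, Berr, Reichenbach, Schottenloher and Frey \cite{BRSF} found a zero-one law by simulation and a heuristic argument: the outcome is determined by the side of the phase space to which the outermost orbits come closest. We know of no proof of such a law, for that model or for the present one.\smallskip

In this paper we give the limit law of the slow variable, the absorption time and the final state in the model of \cite{AM}, with no additional hypothesis on the interactions. Theorem \ref{T1} removes the stopping and proves convergence of the absorption time. Theorem \ref{T2} gives the probabilities of the four final states with relative error tending to zero. It contains a zero-one law of the type predicted in \cite{BRSF}, and it gives the exact shape of the transition between the two regimes. The disfavoured outcome has polynomially small probability, whereas the heuristic of \cite{BRSF} would suggest a stretched exponential. The linear example of \cite{AM} lies exactly at the transition.

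The proof of Theorem \ref{T1} combines classical averaging with a Lyapunov function that works up to the boundary. The proof of Theorem \ref{T2} starts from the observation that the time reversal of the process is its mirror image. This turns an exit probability, however small, into a value of a Green function next to the boundary. We control the Green function in the interior by a lattice version of an argument of Lebesgue, used for divergence-free drifts by Seregin, Silvestre, \v Sver\'ak and Zlato\v s \cite{SSSZ}. We control it near the boundary by explicit barriers. The constant then comes from Kendall's formula for birth and death processes \cite{Ke}.

In the language of opinions, the family that reacts more strongly to the other becomes unanimous first, and the other family has the last word. Strong conformism therefore produces polarization, and strong nonconformism produces consensus.

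\section{The model and its mean-field approximation}\label{s:model}
\paragraph{Microscopic system:}
Let $\phi_1,\phi_2$ be positive functions of class $\mathcal C^2$ on $[0,1]$ with $\phi_1'>0>\phi_2'$. The families have sizes $N_1,N_2$, with $N_1+N_2=N$, and we assume only that
\[
\rho_k:=N_k/N\longrightarrow r_k\in(0,1),\qquad k=1,2.
\]
This holds almost surely in the quenched regime of \cite{AM}, where individuals are assigned to families independently. Set
\[
w(v)=v(1-v),\qquad b_1(y)=\rho_1\phi_1(\rho_2y),\qquad b_2(x)=\rho_2\phi_2(\rho_1x).
\]
The fractions $\bm X=(\bm x,\bm y)$ of individuals with opinion $1$ in the two families form a Markov chain on $S_N=\{(i/N_1,j/N_2)\}\subset[0,1]^2$, with jumps
\begin{equation}\label{rates}
\begin{array}{llll}
x\to x+\frac1{N_1}&\text{at rate } N_1w(x)b_1(y),\qquad& x\to x-\frac1{N_1}&\text{at rate } N_1w(x)b_1(1-y),\\[3pt]
y\to y+\frac1{N_2}&\text{at rate } N_2w(y)b_2(x),& y\to y-\frac1{N_2}&\text{at rate } N_2w(y)b_2(1-x).
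\end{array}
\end{equation}
We write $Q(z,z')$ for these rates and $L=L_1+L_2$ for the generator, split according to the coordinate that jumps. We put $S_N^\circ=S_N\cap(0,1)^2$. The point reflection $(x,y)\mapsto(1-x,1-y)$ preserves the chain.

Let $\tau_\partial$ be the hitting time of the boundary of the square. Let $\tau^N$ be the hitting time of the four corners, which are absorbing, and let $\Sigma^N=\bm X(\tau^N)$. The corners $(0,0),(1,1)$ are the consensus states and $(0,1),(1,0)$ are the polarized states. Throughout, the chain starts from $z_N\in S_N^\circ$, where $z_N\to z_*\in(0,1)^2$.

\paragraph{Macroscopic system:}
Define $s_k(v)=b_k(v)+b_k(1-v)$ and
\[
f(y)=b_1(y)-b_1(1-y),\qquad g(x)=b_2(1-x)-b_2(x).
\]
The functions $f,g$ have positive derivative and are odd about $\frac12$. The drift of the chain is the vector field
\begin{equation}\label{field}
D=D_1+D_2=w(x)f(y)\,\partial_x-w(y)g(x)\,\partial_y .
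\end{equation}
The corners are saddles, whose eigenvalues have absolute values
\[
\lambda_1=f(1)=\rho_1[\phi_1(\rho_2)-\phi_1(0)],\qquad \lambda_2=g(1)=\rho_2[\phi_2(0)-\phi_2(\rho_1)].
\]
We have $DH=0$, where
\[
H(x,y)=H_1(x)+H_2(y),\qquad H_1(x)=\int_{1/2}^x\frac{g}{w},\qquad H_2(y)=\int_{1/2}^y\frac{f}{w}.
\]
The function $H$ vanishes at the centre $(\frac12,\frac12)$, which is a nondegenerate minimum, and equals $+\infty$ on the boundary. Its other level sets are periodic orbits. In the coordinates $\log\frac x{1-x},\log\frac y{1-y}$ the field $D$ is Hamiltonian with Hamiltonian $H$, and Lebesgue measure becomes $\pi\,\de x\,\de y$, where
\[
\pi(x,y)=\frac1{w(x)w(y)}.
\]

All these objects depend on $N$ through $\rho_1,\rho_2$. A superscript $\infty$ means that $\rho_k$ is replaced by $r_k$. Doob's and Gronwall's inequalities give the usual law of large numbers: if $\mathsf F_t$ is the flow of $D^\infty$, then for every $T$
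\begin{equation}\label{LLN}
\max_{z\in S_N}E_z\Big[\sup_{t\le T}|\bm X(t)-\mathsf F_t(z)|\Big]\longrightarrow0 .
\end{equation}
From now on $N$ is large. The letters $c,C$ denote positive constants independent of $N$ and of the state, and $a\asymp b$ means $cb\le a\le Cb$.

\section{Cooperative vs.\ competitive families: the dynamics up to absorption}
\subsection{A change of variables}
Near the boundary we use the variables
\[
\beta=\frac{\lambda_1}{\lambda_2},\qquad p(x)=e^{-H_1(x)/\lambda_2},\qquad q(y)=e^{-H_2(y)/\lambda_1},\qquad W=pq^\beta=e^{-H/\lambda_2},
\]
and we write $m=\min(p,q)$. The derivative of $\log(p/w)$ is $(2x-1-g/\lambda_2)/w$, which is bounded in $\mathcal C^1[0,1]$. Thus $p/w$ is bounded below and bounded in $\mathcal C^2[0,1]$. The function $p$ is symmetric about $\frac12$, and with $p_0=p'(0)$ we have
\begin{equation}\label{preg}
p\asymp w,\qquad p\le1,\qquad |p''|\le C,\qquad (p')^2=p_0^2+O(p),\qquad w=p/p_0+O(p^2).
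\end{equation}
The same holds for $q$, with $q_0=q'(0)$.

At a point of $S_N^\circ$, Taylor's formula with integral remainder gives
\begin{equation}\label{taylor}
N(L_1-D_1)\varphi=\frac{w(x)s_1(y)}{2\rho_1}\langle\varphi_{xx}\rangle,\qquad
N(L_2-D_2)\varphi=\frac{w(y)s_2(x)}{2\rho_2}\langle\varphi_{yy}\rangle .
\end{equation}
Here $\langle\varphi_{xx}\rangle$ is an average over $|x'-x|<1/N_1$, with probability density comparable to $N_1(1-N_1|x'-x|)$, and $\langle\varphi_{yy}\rangle$ is defined likewise. The density vanishes linearly at the endpoints. Hence \eqref{taylor} also applies, next to the boundary, to functions that vanish there like a positive power. For the same reason, uniformly for $\alpha$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{avg}
\langle p^{\alpha-2}\rangle\asymp p(x)^{\alpha-2},\qquad \langle q^{\alpha-2}\rangle\asymp q(y)^{\alpha-2}.
\end{equation}

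\begin{lemma}\label{L:lyap}
There is $\delta>0$, independent of $N$, such that $\delta(1+\beta)\le\frac12$ and, on $S_N^\circ$,
\[
NLW^\delta\le-c\,W^\delta/m,\qquad W^\delta/m\ge m^{-1/2}\ge W^{-\delta}\geq1.
\]
Consequently $W^\delta(\bm X)$ is a supermartingale and $E_z\tau_\partial\le CNW(z)^\delta$. Moreover, $E_z\tau^N\le C\log N$ for $z$ on the boundary.
\end{lemma}
\begin{proof}
We have $w^2H_1''=wg'+(2x-1)g\ge c$ and $w^2(H_1')^2=g^2\le C$. For small $\delta$ it follows that $\partial_x^2W^\delta\le-cW^\delta/p^2$, and similarly that $\partial_y^2W^\delta\le-cW^\delta/q^2$. Since $DW=0$, the first inequality follows from \eqref{taylor} and \eqref{avg}. The others follow from $m^{1+\beta}\le W\le1$. Optional stopping gives the bound on $E_z\tau_\partial$.

On a side of the square, the jump chain is a random walk with a bias bounded away from zero. The mean number of visits to any site is therefore bounded. The mean holding time at $i$ steps from the nearest corner is at most $C/i$, and we sum over $i$.
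\end{proof}

\subsection{Main results}
\paragraph{The limit process.}
In this paragraph all functions are computed with $r_k$ in place of $\rho_k$. Set
\[
a^H=\frac{s_1(y)w(x)}{2r_1}H_1''+\frac{s_2(x)w(y)}{2r_2}H_2'',\qquad
a^{HH}=\frac{s_1(y)w(x)}{2r_1}(H_1')^2+\frac{s_2(x)w(y)}{2r_2}(H_2')^2 .
\]
Let $\mathcal T(h)$ be the period of the orbit $\{H=h\}$, and let $\bar a^H(h),\bar a^{HH}(h)$ be the time averages over this orbit. These functions are continuous on $[0,\infty)$. They are positive there, except that $\bar a^{HH}(0)=0$. Put $A=\mathcal T\bar a^{HH}$.

For $\varphi\in\mathcal C_c^2(0,\infty)$, the function $\pi\,[a^H\varphi'(H)+a^{HH}\varphi''(H)]$ is the divergence of a compactly supported vector field, so its integral is zero. In energy and time coordinates $\pi\,\de x\,\de y=\de h\,\de t$, and we obtain $\mathcal T\bar a^H=A'$. The averaged generator is therefore $\bar{\mathcal A}\varphi=(A\varphi')'/\mathcal T$, and it corresponds to the equation
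\begin{equation}\label{SDE}
\de\bm H=\bar a^H(\bm H)\,\de t+\sqrt{2\bar a^{HH}(\bm H)}\,\de B,\qquad \bm H(0)=h_0:=H^\infty(z_*).
\end{equation}
For $h_0>0$ there is a weak solution, unique in law, up to the exit time from $(0,\infty)$; see \cite[Section 5.5]{KS}. Since $A(h)\asymp h$ near $0$, the scale function $\int\de h/A$ diverges there, and $0$ is never reached. For $h_0=0$ we take the limit in law as $h_0\downarrow0$, whose existence is shown in subsection \ref{s:avg}. Let $\zeta$ be the explosion time, and set $\bm H(t)=\infty$ for $t\ge\zeta$.

\begin{theorem}\label{T1}
Let $\bm H^N(t)=H(\bm X(Nt))$. As $N\to\infty$, the pair $(\bm H^N,\tau^N/N)$ converges in law to $(\bm H,\zeta)$ in $\mathcal D([0,\infty),[0,\infty])\times\mathbb R$. Moreover, $\max_zP_z(\tau^N>Nt)\le Ce^{-ct}$ for all $t\geq0$. In particular, all moments of $\tau^N/N$ converge, and
\begin{equation}\label{mean}
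\lim_{N\to\infty}\frac{E\tau^N}{N}=\int_{h_0}^\infty\frac1{A(h)}\int_0^h\mathcal T(v)\,\de v\,\de h<\infty .
\end{equation}
\end{theorem}

\begin{remark}
The slow variable of \cite{AM} is $-H^\infty/(r_1r_2)$, and $H\to H^\infty$ locally uniformly. Stopping at a finite level thus recovers the main theorem of \cite{AM}. The expansion of the generator in the arXiv version of \cite{AM} omits the factor $\frac12$ of Taylor's formula, so the drift printed there should be halved.
\end{remark}

\paragraph{The final state.}
Define
\begin{equation}\label{K}
K_1=\frac{p_0}{2\rho_1\lambda_2}\int_0^1\frac{s_1(y)\,q(y)^{\beta}}{w(y)}\,\de y,\qquad
K_2=\frac{q_0}{2\rho_2\lambda_1}\int_0^1\frac{s_2(x)\,p(x)^{1/\beta}}{w(x)}\,\de x ,
\end{equation}
which converge to positive limits, and
\begin{equation}\label{odds}
\omega_N=\begin{cases}
\Gamma(1+\beta)\,K_2^{\beta}K_1^{-1}\,N^{1-\beta}&\text{if }\beta\ge1,\\[3pt]
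\big[\Gamma(1+1/\beta)\,K_1^{1/\beta}K_2^{-1}\,N^{1-1/\beta}\big]^{-1}&\text{if }\beta\le1.
\end{cases}
\end{equation}
We write $a_N\sim b_N$ when $a_N/b_N\to1$.

\begin{theorem}\label{T2}
For every sequence of family sizes with $N_1/N\to r_1\in(0,1)$ and every $z_*\in(0,1)^2$, the following statements hold.
\begin{itemize}
\item[i)] For each corner $\mathsf e$,
\[
P(\Sigma^N=\mathsf e)\sim
\begin{cases}\dfrac{\omega_N}{2(1+\omega_N)}&\text{if }\mathsf e\in\{(0,0),(1,1)\},\\[10pt]
\dfrac1{2(1+\omega_N)}&\text{if }\mathsf e\in\{(0,1),(1,0)\}.\end{cases}
\]
\item[ii)] For each corner $\mathsf e$, the law of $(\bm H^N,\tau^N/N)$ conditioned on $\{\Sigma^N=\mathsf e\}$ converges to the law of $(\bm H,\zeta)$.
\end{itemize}
\end{theorem}

Thus polarization has probability tending to one if $\beta^\infty>1$, and consensus does if $\beta^\infty<1$. In the critical window $(\beta-1)\log N\to\kappa\in\mathbb R$,
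\[
P(\text{consensus})\longrightarrow\frac{K_2^\infty}{K_2^\infty+e^{\kappa}K_1^\infty}.
\]
In the quenched regime of \cite{AM} we have $(\rho_k-r_k)\log N\to0$ almost surely, so $\beta,K_1,K_2$ may all be replaced by their limits in \eqref{odds}.

\paragraph{The linear case.}
Let $\phi_1,\phi_2$ be affine, with slopes $a_1>0$ and $-a_2<0$. Then $\lambda_k=\rho_1\rho_2a_k$, $\beta=a_1/a_2$ and $p=q=4w$. With $\mathrm B$ denoting Euler's Beta function,
\[
K_1=\frac{4^{1+\beta}}{\lambda_2}\,\phi_1\Big(\frac{\rho_2}2\Big)\mathrm B(\beta,\beta),\qquad
K_2=\frac{4^{1+1/\beta}}{\lambda_1}\,\phi_2\Big(\frac{\rho_1}2\Big)\mathrm B\Big(\frac1\beta,\frac1\beta\Big).
\]
The example of \cite{AM} has $a_1=a_2$. For this example, from every interior starting point,
\[
P(\text{consensus})\longrightarrow\frac{\phi_2(r_1/2)}{\phi_1(r_2/2)+\phi_2(r_1/2)} .
\]

Theorem \ref{T1} is proved in subsection \ref{s:avg}. Theorem \ref{T2} is proved in subsection \ref{s:proof}, using subsections \ref{s:rev} and \ref{s:bar}.

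\subsection{An averaging principle up to absorption}\label{s:avg}
\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{L:lyap} gives $\max_zE_z\tau^N\le CN$. The exponential tail follows from the Markov property.

Let $\varphi\in\mathcal C^3_c([0,\infty))$. Since $D\varphi(H)=0$ exactly, \eqref{taylor} gives, uniformly on $S_N$,
\[
NL\varphi(H)=\mathcal A\varphi+o(1),\qquad \mathcal A\varphi:=a^H\varphi'(H^\infty)+a^{HH}\varphi''(H^\infty).
\]
The right side is bounded, and the jumps of $\varphi(\bm H^N)$ are $O(1/N)$. Such functions $\varphi$, together with the constants, span an algebra that is dense in $\mathcal C([0,\infty])$. Hence $\bm H^N$ is tight \cite[Ch.~3, Theorems 9.1 and 9.4]{EK}, and its limit points are continuous in $[0,\infty]$.

The function $\Psi=\mathcal A\varphi-(\bar{\mathcal A}\varphi)(H^\infty)$ is continuous, has compact support in the open square, and has mean zero on every orbit. The periods are bounded on its support, so $|\int_0^T\Psi(\mathsf F_t(z))\de t|\le C$ for all $T$ and $z$. Cut $[0,Nt]$ into intervals of length $T$ and use \eqref{LLN} with the Markov property. This gives
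\[
\limsup_{N\to\infty}E\Big|\int_0^t\Psi(\bm X(Ns))\,\de s\Big|\le \frac{Ct}T ,
\]
and $T$ is arbitrary. Every limit point of $\bm H^N$ therefore solves the martingale problem for $\bar{\mathcal A}$. By Lemma \ref{L:lyap}, $\exp(-\delta\bm H/\lambda_2^\infty)$ is a supermartingale for every limit point $\bm H$, so $\infty$ is absorbing. This identifies the limit when $h_0>0$.

Suppose $h_0=0$. Since $\bar a^H(0)>0$, any limit point reaches a small level $h$ in mean time at most $Ch$. From then on it is the diffusion started at $h$. Hence the laws of these diffusions converge, as $h\downarrow0$, to the law of the limit point, which is again unique.

For small $\eps>0$ let $\tau_\eps$ be the first time at which $W(\bm X)\le\eps$. Let $\zeta_\eps$ be the first time at which $\bm H$ reaches $\lambda_2^\infty\log(1/\eps)$. The diffusion is nondegenerate at this level and so crosses it immediately. It follows that $(\bm H^N,\tau_\eps/N)$ converges in law to $(\bm H,\zeta_\eps)$. By Lemma \ref{L:lyap},
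\[
E\tau_\eps\le CN,\qquad 0\le E[\tau^N-\tau_\eps]\le CN\eps^\delta+C\log N .
\]
Letting $\eps\downarrow0$, we obtain $E\zeta<\infty$ and the joint convergence. Finally, the function $h\mapsto\int_0^hA(h')^{-1}\int_0^{h'}\mathcal T\,\de h'$ solves $\bar{\mathcal A}\varphi=1$ and has bounded derivative near $0$. Optional stopping at $\zeta_\eps$ and the limit $\eps\downarrow0$ give \eqref{mean}.
\end{proof}

\subsection{Time reversal and the Green function}\label{s:rev}
The rest of the paper uses only that $\rho_k\to r_k$ and that $b_1,b_2$ converge in $\mathcal C^2$ to positive functions with $b_1'>0>b_2'$. The map $(x,y)\mapsto(y,1-x)$ turns \eqref{rates} into a chain of the same form, with $b_2(1-\cdot),b_1(1-\cdot)$ in place of $b_1,b_2$. It preserves $H$. It exchanges $\lambda_1$ with $\lambda_2$, $K_1$ with $K_2$, and consensus with polarization. Splitting the sequence in two if necessary, we may assume that
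\[
\beta\ge1\quad\text{for all }N .
\]
Then $m^{1+\beta}\le W\le m$, and $W$ changes by $O(1/N)$ at each jump.

Let $G(z,z')$ be the mean time spent at $z'$ before $\tau_\partial$, starting from $z$. Let $R(x,y)=(1-x,y)$. The total jump rate is invariant under $R$, and \eqref{rates} shows that
\begin{equation}\label{rev}
\pi(z)Q(z,z')=\pi(z')Q(Rz',Rz),\qquad z,z'\in S_N^\circ .
\end{equation}
Inverting the generator on $S_N^\circ$, we deduce that $\pi(z)G(z,z')=\pi(z')G(Rz',Rz)$. Define
\[
u(z)=N\,G(z,Rz_N)/\pi(z_N).
\]
This function is nonnegative, vanishes on the boundary, and satisfies $Lu=0$ on $S_N^\circ\setminus\{Rz_N\}$. If $\bar z$ is a boundary point with interior neighbour $z'$, then
\begin{equation}\label{exit0}
P(\bm X(\tau_\partial)=\bar z)=G(z_N,z')Q(z',\bar z)=N^{-1}\pi(z')Q(z',\bar z)\,u(Rz').
\end{equation}
On the right side and on the bottom side of the square this reads
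\begin{equation}\label{exit}
\begin{aligned}
P\big(\bm X(\tau_\partial)=(1,y)\big)&=\frac{\rho_1b_1(y)}{w(y)}\,u\Big(\frac1{N_1},y\Big),\\
P\big(\bm X(\tau_\partial)=(1-x,0)\big)&=\frac{\rho_2b_2(x)}{w(x)}\,u\Big(x,\frac1{N_2}\Big).
\end{aligned}
\end{equation}
The formulas for the other two sides follow by point reflection.

Let $j(z)$ be $N^{-1}\pi(z)$ times the rate of jumping from $Rz$ to the boundary. By \eqref{exit0} and \eqref{rev}, for every $\varphi$ vanishing on the boundary,
\begin{equation}\label{flux}
\sum_{S_N^\circ}ju=1,\qquad \sum_{S_N^\circ}\pi\,L\varphi=-N\sum_{S_N^\circ}j\varphi .
\end{equation}
For $\eps>0$, let $\mathcal L_\eps$ be the set of points of $S_N^\circ$ with $W>\eps$ that have a neighbour with $W\le\eps$. We have $W=\eps+O(1/N)$ on $\mathcal L_\eps$.

\begin{prop}\label{P:green}
Fix $\eps$ with $0<4\eps<W^\infty(z_*)$. Then $u$ is bounded on $\mathcal L_\eps$, uniformly in $N$, and $\max_{\mathcal L_\eps}u-\min_{\mathcal L_\eps}u\to0$.
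\end{prop}
\begin{proof}
\emph{Energy.} For $t>0$, let $\psi(0)=0$ and $\psi'(v)=(1-v/t)_+$. Then $\psi(v)\le v$ and
\[
\psi(v')-\psi(v)\le\psi'(v)(v'-v)-\tfrac1{2t}(v'\wedge t-v\wedge t)^2,\qquad v,v'\geq0 .
\]
Apply \eqref{flux} to $\psi(u)$. Since $Lu\le0$, and $\pi(z)Q(z,z')\ge cN$ for every interior point $z$ and every neighbour $z'$, we find
\begin{equation}\label{energy}
\sum_{\text{edges }\{z,z'\}}\big(u(z)\wedge t-u(z')\wedge t\big)^2\le Ct .
\end{equation}

\emph{Upper bound.} Suppose that $u(z)=t>0$ and $|z-Rz_N|\ge d$. By the maximum principle, the connected component of $\{u\ge t\}$ containing $z$ also contains $Rz_N$. It therefore meets at least $cdN$ rows or at least $cdN$ columns. Along each of them $u\wedge t$ falls from $t$ to $0$ in at most $N$ steps, which contributes at least $t^2/N$ to \eqref{energy}. Hence $u(z)\le C/d$.

\emph{Equicontinuity.} Here we follow the idea in \cite[Section 4]{SSSZ}. Let $z$ be at distance at least $2d$ from $Rz_N$ and from the boundary. For $1\le n\le cdN$, let $B_n$ be the lattice square with centre $z$ and side $2n$ steps. Let $\mathcal E_n$ be the sum of the squared increments of $u$ along the $8n$ edges of its perimeter. The upper bound and \eqref{energy} give $\sum_n\mathcal E_n\le C/d$. For $i\le n$, the maximum principle and the Cauchy--Schwarz inequality give $(\operatorname{osc}_{B_i}u)^2\le8n\mathcal E_n$. Dividing by $n$ and summing, we get
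\[
(\operatorname{osc}_{B_i}u)^2\le\frac{C}{d\,\log(cdN/i)} .
\]

\emph{Conclusion.} Let $z,z'\in\mathcal L_\eps$. Both points are within $o(1)$ of the orbit $\{W^\infty=\eps\}$, so $\mathsf F_t(z)=z'+o(1)$ for some $t$ bounded by its period. The process $u(\bm X)$, stopped on leaving $\{\eps/2\le W\le2\eps\}$, is a bounded martingale. By \eqref{LLN} and equicontinuity, $u(z)-u(z')\to0$ uniformly.
\end{proof}

\subsection{Barriers near the boundary}\label{s:bar}
Set
\[
\gamma=\beta-1\geq0,\qquad \xi=p^{1/\beta},\qquad U=\xi q=W^{1/\beta}.
\]
All estimates below are uniform in $\gamma$, which may tend to zero with $N$. We denote by $\eps_0<W^\infty(z_*)/4$ a sufficiently small constant. Note that $m\le\eps_0^{1/(1+\beta)}$ on $\{W\le\eps_0\}$.

\begin{lemma}\label{L:sub}
On $S_N^\circ\cap\{W\le\eps_0\}$ we have $NLW^{1+\delta}\ge W$ and $L(W+W^{1+\delta})\ge0$.
\end{lemma}
\begin{proof}
Since $\beta\ge1$, \eqref{preg} gives $\partial_x^2W\ge-CW/p$ and $\partial_x^2W^{1+\delta}\ge W^{1+\delta}(c/p^2-C/p)$, and the same bounds in $y$ with $q$ in place of $p$. By \eqref{taylor} and \eqref{avg}, $NLW\ge-CW$. For small $\eps_0$ we also get
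\[
NLW^{1+\delta}\ge W^{1+\delta}(c/m-C)\ge\tfrac c2\,Wm^{-1/2}.
\]
Both claims follow on decreasing $\eps_0$.
\end{proof}

\paragraph{An upper barrier.}
When $\beta>1$, the function $W$ is convex in $y$ near the horizontal sides. We compensate for this with a function $\sigma$ that decreases along the flow near these sides.

Choose $J\in\mathcal C[0,1]\cap\mathcal C^2(0,1)$ with $J=3-\xi$ on $[0,\frac14]$ and $J=\xi$ on $[\frac34,1]$. On $[\frac14,\frac34]$ we require that $J'\le-c$ and that the $\mathcal C^2$ norm of $J$ be bounded. Then $c\xi\le J\le3$ and $-wJ'\asymp\xi$. Let $\chi$ be a smooth nondecreasing function with $\chi=0$ on $[0,\frac13]$ and $\chi(1-y)=1-\chi(y)$. For a constant $M$ to be chosen, define
\[
\sigma=\chi(y)J(x)+(1-\chi(y))J(1-x),\qquad \Delta=U+\frac{M\sigma}N,\qquad \Phi=U\Delta^\gamma .
\]
The function $\Phi$ vanishes on the boundary and is invariant under point reflection. It satisfies
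\begin{equation}\label{Phi}
W\le\Phi=W\Big(1+\frac{M\sigma}{NU}\Big)^\gamma\le C(W+N^{-\gamma}U).
\end{equation}
For a second constant $M_1$, define $\Theta$ by
\[
\Theta(0)=0,\qquad \Theta'(t)=\exp\big\{-t^\delta-M_1(t+1/N)^{\gamma/\beta}\big\}.
\]
This function is concave, and $\Theta(\Phi)\asymp\Phi$.

\begin{lemma}\label{L:super}
For suitable $M,M_1,\eps_0$, we have $NL\Theta(\Phi)\le-cW^{-\delta}\Phi$ on $S_N^\circ\cap\{W\le\eps_0\}$.
\end{lemma}
\begin{proof}
Let $\mathcal S$ be the strip $\frac14\le y\le\frac34$. We first prove that
\begin{equation}\label{LPhi}
NL\Phi\le C\Phi\,(1+\gamma U^{-1}\one_{\mathcal S})\qquad\text{on }S_N^\circ .
\end{equation}

\emph{Drift and jumps of $y$ outside the strip.} By symmetry assume $y>\frac34$, so that $\sigma=J(x)$ and $f(y)\ge c$. Since $DU=0$,
\[
ND\Phi=\gamma MU\Delta^{\gamma-1}w(x)f(y)J'(x)\le-c_1M\gamma\,\xi U\Delta^{\gamma-1}.
\]
At fixed $x$, regard $\Phi$ as a function of $U$. Then $0\le\Phi_U\le\beta\Delta^\gamma$ and $\Phi_{UU}\le\gamma(1+\beta)\Delta^{\gamma-1}$. Consequently $\Phi_{yy}\le C\gamma\xi^2\Delta^{\gamma-1}+C\xi\Delta^\gamma$. Over one step in $y$, $\Delta$ varies by at most $C\xi/N\le C\Delta/M$. For large $M$, \eqref{taylor} therefore gives
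\[
N(L_2-D_2)\Phi\le C_1\big(\gamma\,\xi U\Delta^{\gamma-1}+\Phi\big).
\]
The constants $c_1,C_1$ do not depend on $M$. We fix $M\ge C_1/c_1$, so that the sum of the two displayed terms is at most $C_1\Phi$. From now on constants may depend on $M$.

\emph{Drift and jumps of $y$ in the strip.} Since $|D\sigma|\le C$, we have $ND\Phi\le C\gamma\Phi/U$. In the strip $q\asymp1$, and on the lattice $\xi\ge p\ge c/N$. Hence $|\Delta_y|+|\Delta_{yy}|\le C(\xi+1/N)\le C\Delta$, which gives $N(L_2-D_2)\Phi\le C\Phi$.

\emph{Jumps of $x$.} For $x\le\frac14$ we can write $\Phi=q\xi(\nu_0+\nu_1\xi)^\gamma$, where $\nu_0=3M\chi/N$ and $\nu_1=q+M(1-2\chi)/N$ depend only on $y$. Put $t=\nu_1\xi/(\nu_0+\nu_1\xi)\le1$. If $\nu_1<0$, then $\chi=1$ and $t\ge-\xi/(3-\xi)$. So there is a constant $x_0\in(0,\frac14)$ such that $t\ge-1/(2\beta)$ whenever $x\le x_0$. For such $x$, regarding $\Phi$ as a function of $p$ at fixed $y$, we compute
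\begin{equation}\label{elast}
\frac{p\,\Phi_p}\Phi=\frac{1+\gamma t}\beta\in\Big[\frac1{2\beta},1\Big],\qquad
\frac{p^2\Phi_{pp}}\Phi=-\frac{\gamma(1-t)(1-t+\gamma t)}{\beta^2}\le0 .
\end{equation}
Hence $\Phi_{xx}\le\Phi_p\,p''\le C\Phi/p$. The same bound holds for $x\ge1-x_0$ by symmetry. It also holds for $x_0\le x\le1-x_0$, where $\xi\asymp\sigma\asymp1$ and $|\Delta_x|+|\Delta_{xx}|\le C\Delta$. Within one step in $x$ from a point of $S_N^\circ$, $\Delta$ increases by at most a constant factor. By \eqref{taylor} and \eqref{avg}, $N(L_1-D_1)\Phi\le C\Phi$. This proves \eqref{LPhi}.

\emph{Composition with $\Theta$.} Suppose $W\le\eps_0$, so that $m$ is small. Consider the jump towards the nearest vertical side if $m=p$, and towards the nearest horizontal side otherwise. It has rate at least $cNm$, and it decreases $\Phi$ by at least $c\Phi/(Nm)$. In the first case this follows from \eqref{elast}. In the second it holds because $\Phi/q$ is nondecreasing in $q$ outside the strip.

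The function $-\Theta''$ is positive and decreasing. We use a second order expansion of $\Theta$ for this jump, and concavity for the other three. With \eqref{LPhi}, this gives
\[
\frac{NL\Theta(\Phi)}{\Phi\,\Theta'(\Phi)}\le C+\frac{C\gamma}U\one_{\mathcal S}-\frac cm\Big[\delta\Phi^\delta+M_1\frac\gamma\beta\,\Phi\,(\Phi+1/N)^{-1/\beta}\Big],
\]
where $c,C$ do not depend on $M_1$ or on small $\eps_0$. In the strip we have $m\le p\asymp W\ge c/N$. Then $NU\ge c$, so $\Phi\asymp W$ by \eqref{Phi}, and
\[
m^{-1}\Phi(\Phi+1/N)^{-1/\beta}\ge c/U .
\]
A large $M_1$ therefore absorbs the second term. Finally $\Phi^\delta/m\ge W^\delta/m\ge W^{-\delta}$, which absorbs the first term when $\eps_0$ is small.
\end{proof}

\paragraph{The intermediate region.}
When $\beta$ is close to $1$, the two barriers above can drift apart by a constant factor between the levels $W=\eps_0$ and $W=1/N$. In this range we use the averaged scale function, with a corrector. Define $\Lambda$ and $\Xi$ by
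\[
\Lambda(0)=0,\qquad \Lambda'(t)=\frac1{K_1+\beta^2K_2\,t^{\gamma/\beta}},\qquad \Xi(t)=-K_1t\Lambda''(t).
\]
On $(0,1]$ we have $\Lambda'\asymp1$, $|\Lambda^{(n)}(t)|\le Ct^{1-n}$ for $n\le4$, and $|\Xi(t)|\le Ct^{\gamma/\beta}$. Next put
\[
\alpha_1(y)=\frac{p_0s_1q^\beta}{2\rho_1},\quad \alpha_2(x)=\frac{q_0s_2\xi}{2\rho_2},\quad
I_1(y)=\int_{1/2}^y\frac{\alpha_1}{K_1\lambda_2w},\quad I_2(x)=\int_{1/2}^x\frac{\alpha_2}{K_2\lambda_1w}.
\]
By \eqref{K}, both $I_1$ and $I_2$ increase from $-\frac12$ to $\frac12$. Finally, let
\[
\vartheta=-2I_1(y)I_2(x),\qquad V=\Lambda(W)+N^{-1}\vartheta\,\Xi(W).
\]

\begin{lemma}\label{L:mid}
There are constants $M_2,M_3$ such that the function $Y=M_3(N^{\delta-1}W^\delta-W^{1+\delta})$ satisfies
\[
L(V+Y)\le0\le L(V-Y)\qquad\text{on }\{M_2/N\le W\le\eps_0\}.
\]
\end{lemma}
\begin{proof}
For large $M_2$ we have $Nm\ge M_2$ in this region, so $p,q,W$ vary by at most a factor $2$ within one step. With $Z(t)=\beta^2t^2\Lambda''(t)+\beta\gamma t\Lambda'(t)$, \eqref{preg} gives
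\[
\partial_x^2\Lambda(W)=p_0^2q^{2\beta}\Lambda''(W)+O(W/p),\qquad
\partial_y^2\Lambda(W)=q_0^2Z(W)/q^2+O(W/q).
\]
Within one step in the corresponding direction, the two main terms vary by $O(W/(Np^3))$ and $O(W/(Nq^3))$ respectively. Using \eqref{taylor}, \eqref{preg} and $W\le m$, we obtain
\[
NL\Lambda(W)=\alpha_1W\Lambda''(W)+\alpha_2\frac{Z(W)}U+O\Big(W+\frac1{Nm}\Big).
\]
The definition of $\Lambda$ gives $K_2Z(W)/U=\Xi(W)$. The main term is therefore $\Xi(W)(\alpha_2/K_2-\alpha_1/K_1)$.

On the other hand, $2gI_2/\lambda_2=1+O(\xi)$ and $2fI_1/\lambda_1=1+O(q)$. Hence
\[
D\vartheta=\frac{\alpha_1}{K_1}\,\frac{2gI_2}{\lambda_2}-\frac{\alpha_2}{K_2}\,\frac{2fI_1}{\lambda_1}
=\frac{\alpha_1}{K_1}-\frac{\alpha_2}{K_2}+O(U),
\]
and $U\,\Xi(W)=O(W)$. The second derivatives of $\vartheta\,\Xi(W)$ in $x$ and in $y$ are $O(p^{-2})$ and $O(q^{-2})$, so $(L-D)(\vartheta\,\Xi(W))=O(1/(Nm))$. The main terms cancel, and
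\[
|NLV|\le C\Big(W+\frac1{Nm}\Big).
\]
Lemmas \ref{L:lyap} and \ref{L:sub}, together with $NW\geq1$, give $NLY\le-cM_3(W+1/(Nm))$. It remains to take $M_3$ large.
\end{proof}

\paragraph{The Green function near the boundary.}
Since $\gamma+1/\beta\ge1$, \eqref{Phi} gives the following bounds next to the boundary:
\begin{equation}\label{dom}
\frac{\Phi(1/N_1,y)}{w(y)}\le C\Big(\frac{w(y)^\gamma}N+N^{-\gamma-1/\beta}\Big)\le\frac CN,\qquad
\frac{\Phi(x,1/N_2)}{w(x)}\le CN^{-\beta}w(x)^{1/\beta-1}.
\end{equation}
So the part of $\sum j\Phi$ that comes from a vertical side is at most $C$, and the part that comes from a horizontal side is at most $CN^{-\gamma}$.

\begin{prop}\label{P:sharp}
On $\{W\le\eps_0\}$ we have $cW\le u\le C\Phi$. Moreover, with $\eps_N=(\log N)/N$, there are numbers $c_N\asymp1$ such that, uniformly on $\{W\le\eps_N\}\cup\mathcal L_{\eps_N}$,
\begin{equation}\label{sharp}
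(1-o(1))\,c_NW\le u\le(1+o(1))\,c_N\Phi .
\end{equation}
\end{prop}
\begin{proof}
\emph{Rough bounds.} Let $\ell_0=\max_{\mathcal L_{\eps_0}}u$. Lemma \ref{L:super} and the maximum principle give $u\le C\ell_0\Phi$ on $\{W\le\eps_0\}$. By \eqref{flux} and \eqref{dom}, $1=\sum ju\le C\ell_0$. Proposition \ref{P:green} now shows that $u\asymp1$ on $\mathcal L_{\eps_0}$. Thus $u\le C\Phi$, and comparison with $W+W^{1+\delta}$ gives $u\ge cW$.

\emph{Constancy on $\mathcal L_{\eps_N}$.} Fix a small $\eps<\eps_0$, and let $\ell=\max_{\mathcal L_\eps}u/\Lambda(\eps)$. For large $N$ we have $\ell\asymp1$, with constants independent of $\eps$. By Proposition \ref{P:green}, $u=(1+o(1))\ell\Lambda(\eps)$ on $\mathcal L_\eps$. On the same set, $V\pm Y=\Lambda(\eps)(1+O(\eps^\delta)+o(1))$. At points with $W<M_2/N$, the functions $u,V,Y$ are all $O(1/N)$; for $u$ this follows from \eqref{Phi}. Lemma \ref{L:mid} and the maximum principle now give, for a large constant $C'$,
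\[
(1-C\eps^\delta)\,\ell\Big(V-Y-\frac{C'}N\Big)\le u\le(1+C\eps^\delta)\,\ell\Big(V+Y+\frac{C'}N\Big)
\qquad\text{on }\{M_2/N\le W\le\eps\}.
\]
On $\mathcal L_{\eps_N}$ both brackets equal $(1+o(1))\Lambda(\eps_N)$. Since $\eps$ is arbitrarily small, the ratio of the maximum of $u$ on $\mathcal L_{\eps_N}$ to its minimum tends to $1$. So $u=(1+o(1))c_N\eps_N$ on this set, for some $c_N\asymp1$.

\emph{Sharp bounds.} Comparison with $W+W^{1+\delta}$ on $\{W\le\eps_N\}$ gives the lower bound in \eqref{sharp}. For the upper bound, note that $\Theta(\Phi)\ge\eps_N\Theta'(\eps_N)$ on $\mathcal L_{\eps_N}$, while $\Theta(\Phi)\le\Theta'(0)\Phi$ everywhere. By Lemma \ref{L:super}, it suffices to show that $\Theta'(\eps_N)/\Theta'(0)\to1$. This holds because, uniformly in $\alpha\ge0$,
\[
(\eps_N+1/N)^\alpha-N^{-\alpha}\le\alpha\,(\eps_N+1/N)^\alpha\log(1+\log N)\le C\,\frac{\log\log N}{\log N}.\qedhere
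\]
\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{s:proof}
We first evaluate $u$ at the points that appear in \eqref{exit}. Let
\[
\mu(x)=\int_0^x\frac{b_2\,\xi}{\lambda_1w}.
\]
By \eqref{K} and the symmetry of $\xi$ and $w$, we have $q_0\mu(1)=\rho_2K_2$.

\begin{lemma}\label{L:edge}
Uniformly for $x,y$ in compact subsets of $(0,1)$,
\[
u\Big(\frac1{N_1},y\Big)\sim c_N\frac{p_0}{N_1}\,q(y)^\beta,\qquad
u\Big(x,\frac1{N_2}\Big)\sim c_N\Big(\frac{q_0}{N_2}\Big)^\beta\Gamma(1+\beta)\,\xi(x)\mu(x)^\gamma .
\]
\end{lemma}
\begin{proof}
At $(1/N_1,y)$ we have $NU\asymp N^{\gamma/\beta}$. By \eqref{Phi}, $\log(\Phi/W)\le C\gamma N^{-\gamma/\beta}\le C/\log N$. The first statement now follows from \eqref{sharp}.

For the second, start the chain from $(x_N,1/N_2)$, where $x_N\to x\in(0,1)$, and fix $T$. The process $l(t)=N_2\bm y(t)$ is dominated by a Yule process of bounded rate. Hence $\sup_{t\le T}l(t)$ has bounded moments of every order. It follows from \eqref{rates} that on $[0,T]$ the pair $(\bm x,l)$ converges in law to $(x_t,n_t)$. Here $\dot x_t=-\lambda_1w(x_t)$ with $x_0=x$, and $n_t$ is a linear birth and death process with $n_0=1$, birth rate $b_2(x_t)$ and death rate $b_2(1-x_t)$. In statements about this limit we omit the superscript $\infty$. Write $\xi_t=\xi(x_t)$, and take $T$ so large that $x_T<\frac14$.

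Let $S$ be the first time at which $W(\bm X)>\eps_N$. Since $W\le Cl/N$, we have $P(S\le T)\to0$. Also $N^\beta\Phi\le C(1+l)^\beta$, which gives uniform integrability. Now apply \eqref{sharp} in the identity $u(x_N,1/N_2)=E\,u(\bm X(T\wedge S))$. Near the bottom side, $\sigma=\xi$ for $x\le\frac14$. So every limit point of $c_N^{-1}(N_2/q_0)^\beta u(x_N,1/N_2)$ lies between
\begin{equation}\label{two}
E\big[(\xi_Tn_T)^\beta\big]\qquad\text{and}\qquad E\big[\xi_Tn_T\,(\xi_Tn_T+C\xi_T)^\gamma\big].
\end{equation}

Since $\dot\xi_t=g(x_t)\xi_t$, and $n_t$ has net growth rate $-g(x_t)$, we have $E[\xi_Tn_T]=\xi(x)$. We use Kendall's formula \cite{Ke}: a linear birth and death process with rates $b(t),d(t)$ and one ancestor, conditioned to be positive at time $T$, is geometric on $\{1,2,\dots\}$ with mean $1+\int_0^Tb(t)\exp\{\int_t^T(b-d)\}\de t$. In our case this mean equals
\[
\frac1{\xi_T}\Big(\xi_T+\int_0^Tb_2(x_t)\xi_t\,\de t\Big).
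\]
As $T\to\infty$, $\xi_T\to0$ and the bracket tends to $\mu(x)$. Thus $\xi_Tn_T$ converges, with all its moments, to a variable that is exponential with mean $\mu(x)$ with probability $\xi(x)/\mu(x)$, and is zero otherwise. Both quantities in \eqref{two} tend to $\Gamma(1+\beta)\xi(x)\mu(x)^\gamma$.
\end{proof}

\begin{proof}[Proof of i)]
We sum \eqref{exit} over a side. The bounds $u\le C\Phi$ and \eqref{dom} make the contribution of its two ends negligible, and Lemma \ref{L:edge} applies to the rest. We obtain
\[
P(\text{exit through the right side})\sim c_N\rho_2p_0\int_0^1\frac{b_1q^\beta}w=c_N\rho_1\rho_2\lambda_2\,K_1 .
\]
Since $b_2\xi/w=\lambda_1\mu'$ and $\lambda_1/\beta=\lambda_2$, we also obtain
\begin{align*}
P(\text{exit through the bottom side})&\sim c_NN_1\rho_2\Big(\frac{q_0}{N_2}\Big)^\beta\Gamma(1+\beta)\,\lambda_1\int_0^1\mu'\mu^\gamma\\
&=c_N\rho_1\rho_2\lambda_2\,\Gamma(1+\beta)K_2^\beta N^{1-\beta}.
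\end{align*}
The functions $W$ and $\Phi$ are invariant under point reflection. Therefore the same asymptotics hold for the left and top sides, with the same $c_N$. The four probabilities add up to $1$. So each vertical side has probability asymptotic to $1/(2(1+\omega_N))$, and each horizontal side has probability asymptotic to $\omega_N/(2(1+\omega_N))$. All four are at least $cN^{-\gamma}$.

It remains to pass from sides to corners. On the right, left, bottom and top sides the drift points to $(1,0)$, $(0,1)$, $(0,0)$ and $(1,1)$ respectively. By the gambler's ruin formula, a chain that exits $i$ steps away from the other end of a side is absorbed at that other end with probability at most $\theta^i$, for a constant $\theta<1$. By \eqref{exit} and \eqref{dom}, the total probability of being absorbed against the drift is at most
\begin{equation}\label{wrong}
C\sum_{i\ge1}\theta^i\Big(\frac{i^\gamma}{N^{1+\gamma}}+N^{-\gamma-1/\beta}+N^{-\beta}N^{1-1/\beta}\Big)\le CN^{-\gamma-1/\beta}=o(N^{-\gamma}).
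\end{equation}
This proves i).
\end{proof}

\begin{proof}[Proof of ii)]
Let $\mathcal E$ be the event that the chain exits through the side whose drift points to $\mathsf e$. By \eqref{wrong}, we may condition on $\mathcal E$ instead of $\{\Sigma^N=\mathsf e\}$. The asymptotics of $P(\mathcal E)$ were proved for every sequence of starting points converging in $(0,1)^2$, and they do not depend on that sequence. Hence
\begin{equation}\label{unif}
P_z(\mathcal E)/P(\mathcal E)\longrightarrow1\qquad\text{uniformly for $z$ in compact subsets of }(0,1)^2 .
\end{equation}
Take $\eps'<\eps<\eps_0$. By \eqref{unif} and the strong Markov property, the conditioning changes the law of the path up to $\tau_{\eps'}$ by $o(1)$ in total variation. Since $W^\delta(\bm X)$ is a supermartingale, \eqref{unif} also gives
\begin{equation}\label{return}
P\big(W(\bm X(t))>\eps\text{ for some }t\ge\tau_{\eps'}\,\big|\,\mathcal E\big)\le(1+o(1))(\eps'/\eps)^\delta .
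\end{equation}

We next bound the time spent in $\{W\le\eps\}$. Put $u_\eps(z)=\sum_{z':W(z')\le\eps}G(z,z')u(z')$. Applying the reversal identity for $G$ twice, we find, in the notation of \eqref{exit0},
\begin{equation}\label{occ}
E\Big[\int_0^{\tau_\partial}\one_{\{W(\bm X(t))\le\eps\}}\de t\,;\ \bm X(\tau_\partial)=\bar z\Big]=N^{-1}\pi(z')Q(z',\bar z)\,u_\eps(Rz').
\end{equation}
On $\{W\le\eps\}$ we have $u\le C\Phi\le C\eps^{1/\beta}\le C\eps^\delta$. Lemma \ref{L:lyap} therefore gives $u_\eps\le CN\eps^\delta$ everywhere. Moreover $-Lu_\eps\le C\Phi\one_{\{W\le\eps\}}$. By Lemma \ref{L:super} and the maximum principle, $u_\eps\le CN\eps^\delta\Phi$ on $\{W\le\eps_0\}$. Summing \eqref{occ} over the side and using \eqref{dom}, we get
\begin{equation}\label{time}
E\Big[\int_0^{\tau_\partial}\one_{\{W(\bm X(t))\le\eps\}}\de t\,\Big|\,\mathcal E\Big]\le CN\eps^\delta .
\end{equation}
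Finally, $E[\tau^N-\tau_\partial\,|\,\mathcal E]\le C\log N$ by Lemma \ref{L:lyap}.

Let $N\to\infty$, then $\eps'\to0$, and then $\eps\to0$. By \eqref{return} and \eqref{time}, with conditional probability tending to one, the part of the path after $\tau_{\eps'}$ stays arbitrarily close to $H=\infty$ and lasts an arbitrarily small fraction of $N$. The part before $\tau_{\eps'}$ has the limit given by Theorem \ref{T1}. This proves ii).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} M.~Aleandri and I.~G.~Minelli, \emph{Opinion dynamics with Lotka-Volterra type interactions}, Electron. J. Probab. \textbf{24} (2019), no.~122, 1--31; arXiv:1811.05937.
\bibitem{BFP} J.~Barr\'e, B.~Fernandez and G.~Panel, \emph{Slow-fast dynamics in stochastic Lotka-Volterra systems}, arXiv:2205.04370.
\bibitem{BRSF} M.~Berr, T.~Reichenbach, M.~Schottenloher and E.~Frey, \emph{Zero-one survival behavior of cyclically competing species}, Phys. Rev. Lett. \textbf{102} (2009), 048102.
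\bibitem{DT} P.~Dai Pra and D.~Tovazzi, \emph{The dynamics of critical fluctuations in asymmetric Curie--Weiss models}, Stochastic Process. Appl. \textbf{129} (2019), 1060--1095.
\bibitem{DF} A.~Dobrinevski and E.~Frey, \emph{Extinction in neutrally stable stochastic Lotka-Volterra models}, Phys. Rev. E \textbf{85} (2012), 051903.
\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov processes: characterization and convergence}, Wiley, 1986.
\bibitem{KS} I.~Karatzas and S.~E.~Shreve, \emph{Brownian motion and stochastic calculus}, 2nd ed., Springer, 1991.
\bibitem{Ke} D.~G.~Kendall, \emph{On the generalized ``birth-and-death'' process}, Ann. Math. Statist. \textbf{19} (1948), 1--15.
\bibitem{SSSZ} G.~Seregin, L.~Silvestre, V.~\v Sver\'ak and A.~Zlato\v s, \emph{On divergence-free drifts}, J. Differential Equations \textbf{252} (2012), 505--540.
\end{thebibliography}
\end{document}
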